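# Locked parity sectors and singular plane-wave spectra in codimension-one quasicrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical level statistics suggest that the generalized Rauzy tilings are almost integrable. We prove exact results in this direction for codimension-one tilings of any slope and dimension. The two parity sectors of an approximant are locked together: in a window of $L$ levels, their counts differ by $O(\log L)$, whatever the system size. They cannot therefore be independent Poisson or semi-Poisson sequences. For approximants of odd size, a determinant identity rules out random-matrix eigenvectors. In the infinite tiling, the spectral function of a plane wave has no absolutely continuous part, at every Bragg wavevector and at a dense $G_\delta$ set of wavevectors.

## Introduction

We study analytically the hopping Hamiltonian on the generalized Rauzy tilings (GRT) of Vidal and Mosseri [1], and on all other canonical tilings of codimension one. Jagannathan [2] diagonalized two-dimensional approximants at zero Bloch vector, treating the two parity sectors separately. The levels were close to the semi-Poisson law [3], unlike the random-matrix statistics of the octagonal tiling. This placed the GRT between crystals and chaotic systems, and left open the nature of the states. Later work on their spectral statistics and dynamics has, to our knowledge, remained numerical [4].

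The Hamiltonian of an approximant is a real symmetric Toeplitz matrix. For such matrices, a degenerate eigenspace splits as evenly as possible between the two parities [5], and the two spectra interlace for special symbols [6]. For a fixed symbol they have the same limiting density [7]. For random entries, Bogomolny [8] found numerically that each sector is nearly semi-Poisson while their union is nearly Poisson. He noted that the sectors do not interlace exactly.

We show that an approximate interlacing always holds for the tilings, with a logarithmic error. We then use it to show that the eigenstates are not ergodic in momentum space. These results, labelled I–III below, require no disorder average and no hypothesis on the density of states.

## Description of the tilings

A tiling in $d$ dimensions is specified by a vector $\theta$ with $d+1$ positive components of sum one. Its sites are the points $n\in\mathbb Z^{d+1}$ whose perpendicular coordinate $x=\theta\cdot n$ lies in $[0,1)$, projected onto the hyperplane $\theta^\perp$. A bond along the $j$th axis changes $x$ by $\pm\theta_j$ and has a real amplitude $t_j$. We put $W=2\sum_j|t_j|$, so that $\|H\|\le W$. Constants $C$ depend only on $W$ unless stated otherwise.

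For an approximant, $\theta_j=p_j/N$ with integer $p_j$. With periodic boundary conditions, and sites numbered $\ell=0,\dots,N-1$ by perpendicular coordinate,

$$H_{\ell\ell'}=\sum_j t_j\,\delta_{|\ell-\ell'|,\,p_j}.\tag{1}$$

The model of [2] has $d=2$, $t_j=1$, and three consecutive tribonacci numbers as the $p_j$.

For the infinite tiling we take rationally independent $\theta_j$. On wavefunctions $e^{i\mathbf k\cdot n}f(x)$ with $\mathbf k\in\theta^\perp$, the Hamiltonian acts as

$$(H_{\mathbf k}f)(x)=\sum_j t_j\left[e^{ik_j}f(x+\theta_j)+e^{-ik_j}f(x-\theta_j)\right],\qquad 0\le x<1,\tag{2}$$

where $f$ is extended by zero. The sites are uniformly distributed in $x$, so spatial averages become integrals over $[0,1]$. The spectral function $A(\mathbf k,\cdot)$, which is the energy distribution of a plane wave, is thus the spectral measure of $f=1$ for $H_{\mathbf k}$ on $L^2[0,1]$. We write $H$ for $H_{\mathbf 0}$.

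In both settings $H$ commutes exactly with the inversion $J$, given by $\ell\to N-1-\ell$ or $x\to1-x$. We use the plane waves

$$e_m(\ell)=N^{-1/2}e^{2\pi im(\ell+1/2)/N}\quad(-N/2<m\le N/2),\qquad\text{or}\qquad e_m(x)=e^{2\pi imx}\quad(m\in\mathbb Z),$$

for which $Je_m=e_{-m}$. In this basis $H$ is real and symmetric. Summing a geometric series gives, for $m\neq m'$,

$$H_{mm'}=\frac{g_m-g_{m'}}{(N/\pi)\sin[\pi(m-m')/N]},\qquad g_m=-\frac1\pi\sum_jt_j\sin 2\pi m\theta_j.\tag{3}$$

For the infinite tiling the denominator is $m-m'$. This form is known. It was used in [8] to draw a parallel with critical random matrices, and its commutator structure is exploited by Connes and van Suijlekom [9].

Let $Q$ be diagonal, with entries $q_m=(N/2\pi)\sin(2\pi m/N)$ for an approximant and $q_m=m$ for the infinite tiling. Then $JQ=-QJ$, and

$$[Q,H]_{mm'}=(g_m-g_{m'})\cos[\pi(m+m')/N],\tag{4}$$

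with the cosine replaced by $1$ in the infinite case. So $[Q,H]$ is a sum of at most four rank-one matrices, each with entries bounded by $W$.

For $M\ge1$, let $\Pi_M$ project onto the plane waves with $|q_m|\le M$. There are at most $9M$ of them. Let $H_M=\Pi_MH\Pi_M$, acting on the range of $\Pi_M$. We define $\xi_M(E)$ as the number of its even levels up to $E$ minus the number of its odd levels up to $E$. For an approximant, $H_M=H$ once $M\ge N$.

## Results

### Level counts

We unfold both sectors with the same positive probability density $\bar\rho$ on $[-W,W]$, setting $\varepsilon=(N/2)\int_{-W}^E\bar\rho$. A constant $\bar\rho$ corresponds to no unfolding. Let $n_\pm$ be the numbers of even and odd levels in $(\varepsilon,\varepsilon+L]$, and let brackets denote the average over $0\le\varepsilon\le N/2-L$.

**I.** *For every approximant and every $1\le L\le N/4$,*

$$\langle(n_+-n_-)^2\rangle\le C\log^2(2L),\tag{5}$$

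*where $C$ depends only on $W$ and on an upper bound for $\int\bar\rho^2$.*

The proof rests on an estimate for one doubling of the momentum cutoff, valid for approximants and for the infinite tiling:

$$\|\xi_{2M}-\xi_M\|_{L^r(dE)}\le C_r\qquad(M\ge1,\ 1\le r<\infty).\tag{6}$$

To prove (6), consider $\hat H=H_{2M}\oplus H_M$ with the parity $\hat J=J\oplus(-J)$. Then $\xi_{2M}-\xi_M$ is the difference of the counting functions of $\hat H$ in the sectors $\hat J=\pm1$. Fix a smooth odd function $\vartheta$ equal to $\pi/2$ on $[1,\infty)$, and put

$$\phi=\sin\vartheta(Q/M),\qquad \chi=\cos\vartheta(Q/M),\qquad U=\begin{pmatrix}\phi&\chi\\ \chi&-\phi\end{pmatrix}.$$

The operator $U$ is well defined on the direct sum because $\chi=\Pi_M\chi$. It is self-adjoint and satisfies $U^2=1$. It anticommutes with $\hat J$, since $\phi$ reverses parity and $\chi$ preserves it. Hence $\hat H$ in the sector $\hat J=-1$ has the same spectrum as $U\hat HU=\hat H+K$ in the sector $\hat J=+1$, where $K=U[\hat H,U]$.

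The four blocks of $[\hat H,U]$ are, up to sign, submatrices of $[H,\phi]$ and $[H,\chi]$ with $|q_m|,|q_{m'}|\le2M$. For $f=\sin\vartheta$ or $\cos\vartheta$,

$$[f(Q/M),H]_{mm'}=\frac1M\,\Phi\!\left(\frac{q_m}M,\frac{q_{m'}}M\right)[Q,H]_{mm'},\qquad \Phi(s,s')=\frac{f(s)-f(s')}{s-s'}.$$

The function $\Phi$ is smooth. Multiplying it by a smooth cutoff and expanding, we have $\Phi=\sum c_{kl}e^{i(ks+ls')}$ on $[-2,2]^2$, with $c_{kl}$ decaying faster than any power. By (4), each term gives at most four rank-one matrices. Their norms are at most $C|c_{kl}|$, because the factor $1/M$ compensates the dimension, which is at most $18M$.

Restricting to $\hat J=+1$ and taking Hermitian parts, we obtain $K$ as a sum of Hermitian rank-one terms whose norms $\mu_i$ satisfy $\sum_i\mu_i^{1/r}\le C_r$. We add these terms one at a time, as in the spectral shift bound of [10]. By interlacing, the $i$th term changes the counting function by at most one, with a fixed sign. By the trace formula, it does so on a set of measure $\mu_i$. The change thus has $L^r$ norm $\mu_i^{1/r}$, and summing proves (6).

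To deduce (5), write the full difference of counting functions as $\xi_1+\sum_j\zeta_j$, where $\zeta_j=\xi_{2^j}-\xi_{2^{j-1}}$ and $1\le j\le\lceil\log_2N\rceil$. The first term is at most $9$ in modulus. Let $\Delta_j$ be the increment of $\zeta_j$ across the window. The Cauchy–Schwarz inequality and (6) give

$$\langle\Delta_j^4\rangle\le C\int\zeta_j^4\,\bar\rho\,dE\le C\|\zeta_j\|_8^4\,\|\bar\rho\|_2\le C.$$

Also, $\zeta_j$ has at most $14\cdot2^j$ unit jumps, so $\langle|\Delta_j|\rangle\le C2^jL/N$. Hölder's inequality, $\langle\Delta^2\rangle\le\langle|\Delta|\rangle^{2/3}\langle\Delta^4\rangle^{1/3}$, now yields

$$\langle\Delta_j^2\rangle^{1/2}\le C\min\{1,(2^jL/N)^{1/3}\}.$$

The terms with $2^j\le N/L$ have a bounded sum, and at most $2+\log_2L$ terms remain. The triangle inequality completes the proof of I.

For comparison, two independent semi-Poisson sequences would give $\langle(n_+-n_-)^2\rangle\simeq L$, and two independent Poisson sequences would give $2L$. Both are excluded. More generally, let $\Sigma_\pm^2$ and $\Sigma^2_{\rm tot}$ be the variances of $n_\pm$ and of $n_++n_-$. Since $n_++n_-=2n_\pm\mp(n_+-n_-)$,

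$$|\Sigma_{\rm tot}-2\Sigma_\pm|\le C\log(2L).\tag{7}$$

If one sector has $\Sigma^2\simeq\kappa L$ with $\kappa>0$ at large $L$, then so does the other, and their correlation coefficient tends to one. The full spectrum then has compressibility (variance divided by mean count) $2\kappa$. In particular, the semi-Poisson value $\kappa=1/2$ forces the Poisson value $1$ for the full spectrum.

### Eigenvectors of the approximants

Let $N$ be odd, as it is for the samples of 10609 and 19513 sites in [2]. The uniform state $e_0$ and the alternating state $a(\ell)=(-1)^\ell/\sqrt N$ are then both even. We write $G(z)=(z-H)^{-1}$, and $H^\pm$ for the two parity blocks.

**II.** *For odd $N$,*

$$N\langle a|G(z)|e_0\rangle=\frac{\det(z-H^-)}{\det(z-H^+)}.\tag{8}$$

*Along any sequence of odd $N\to\infty$ with fixed $W$, and for any fixed $S\subset[-W,W]$ of positive measure,*

$$\frac1{|S|}\int_S\log\big|\langle a|G(E)|e_0\rangle\big|\,dE=-(1+o(1))\log N.\tag{9}$$

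Identity (8) is akin to the known relations between Toeplitz-plus-Hankel determinants and orthogonal polynomials at $\pm1$ [11]. We derive it in a form that also covers the truncations $H_M$ of the infinite tiling.

Suppose that a finite matrix $H$ commutes with $J$ and satisfies $[D,H]=\gamma\eta^T-\eta\gamma^T$. Here $\gamma$ is odd, $\eta$ is even with $\eta^Te_0=1$, and $D$ is a Hermitian matrix that anticommutes with $J$ and has kernel $\mathbb Ce_0$. The even space is $Y\oplus\mathbb Ce_0$, where $Y$ consists of the even vectors annihilated by $\eta^T$. The map $D$ is a bijection from $Y$ onto the odd space, and $DHy=HDy$ for $y\in Y$. Since $De_0=0$, the $YY$ block of $z-H^+$ in this decomposition is similar to $z-H^-$. Cramer's rule then gives

$$R(z):=\frac{\det(z-H^-)}{\det(z-H^+)}=\eta^T(z-H)^{-1}e_0.\tag{10}$$

For odd $N$, take $D_{mm}=(N/\pi)\tan(\pi m/N)$. By (3), the hypothesis holds with $\eta_m=1/\cos(\pi m/N)$ and $\gamma_m=g_m\eta_m$. A geometric sum gives $\langle e_m|a\rangle=\eta_m/N$, which proves (8). For the infinite tiling truncated at an integer $M$, we take $D=Q$, $\eta_m=1$ and $\gamma=g$, and call the ratio $R_M$.

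We claim that, for these truncations with $M=2^n\to\infty$ and any fixed measurable $S\subset[-W,W]$,

$$\big\|\log|R_M|\big\|_{L^2[-W,W]}\le C\log M,\qquad \int_S\log|R_M|\,dE=o(\log M).\tag{11}$$

The same holds for odd approximants with $N$ in place of $M$, which gives (9).

Let $\xi$ be the difference of the even and odd counting functions, and let $\tilde\xi=\xi-\mathbf 1_{E\ge0}$. The even space has one extra dimension, so $\tilde\xi$ is supported in $[-W,W]$. Integration by parts gives

$$\log[zR(z)]=-\int\frac{\tilde\xi(E)}{z-E}\,dE.\tag{12}$$

Thus $\log|ER(E)|$ is a constant multiple of the Hilbert transform of $\tilde\xi$. Summing (6) over scales gives $\|\tilde\xi\|_2\le C\log M$. The first part of (11) follows, because the Hilbert transform is bounded on $L^2$.

For the second part it suffices to show that each moment of $\tilde\xi$ stays bounded. Indeed, polynomials are dense in $L^2[-W,W]$, so $\tilde\xi/\log M$ then tends weakly to zero, and so does its Hilbert transform. By (10) and (12), each moment is a fixed polynomial in the coefficients $b_k=\eta^TH^ke_0$, with $H_M$ in place of $H$ for a truncation. We therefore bound the $b_k$.

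Let $f_k=H^k1$ in the site representation, extended by zero outside the window. Neither translation nor restriction to the window increases total variation, so the variation of $f_k$ is at most $2W^k$.

For an approximant, $b_k=\sum_\ell(-1)^\ell f_k(\ell)$, whence $|b_k|\le W^k$.

For the infinite tiling, the Fourier coefficients of $f_k$ are at most $W^k/(\pi|m|)$ for $m\ne0$. Hence $\|(1-\Pi_M)f_k\|\le W^kM^{-1/2}$, and induction on $k$ gives

$$\|H_M^ke_0-\Pi_Mf_k\|\le kW^kM^{-1/2}.$$

Now $\|\eta\|=\sqrt{2M+1}$. Moreover $\eta^T\Pi_Mf_k$ is a Fourier partial sum of $f_k$ at $x=0$, which is bounded by a constant times the variation. So $|b_k|\le C(k+1)W^k$. This proves (11) and II.

Equation (9) says that the geometric mean of the propagator between these two plane waves is $N^{-1+o(1)}$ in every energy range. With random-matrix eigenvectors, the propagator would be a sum of about $N/2$ terms with random signs and numerators of order $1/N$. It would be of order one inside a band, and of order $N^{-1/2}$ even in a gap.

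Taking residues in (8) also relates the states directly to the levels. If $\psi$ is the normalized real eigenvector of a simple even level $E_i^+$, then

$$\Big(\sum_\ell\psi(\ell)\Big)\Big(\sum_\ell(-1)^\ell\psi(\ell)\Big)=\frac{\prod_j(E_i^+-E_j^-)}{\prod_{j\ne i}(E_i^+-E_j^+)}.$$

### The infinite tiling

**III.** *The operator $H_{\mathbf 0}$ on $L^2[0,1]$ has no absolutely continuous spectrum. The spectral function $A(\mathbf k,\cdot)$ is singular with respect to Lebesgue measure for every Bragg vector $\mathbf k$, and for all $\mathbf k$ in a dense $G_\delta$ subset of $\theta^\perp$.*

We show that an absolutely continuous component would force $|R_M|$ or its inverse to grow as a power of $M$, contradicting (11).

We use the following weak-$L^1$ bound, due to Naboko (see Lemma 3.1 of [12]). Let $T$ be self-adjoint, and let $X,X'$ be Hilbert–Schmidt operators or vectors. Then $X^*(E+i0-T)^{-1}X'$ exists for almost every $E$, and with a universal constant $C$,

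$$\big|\{E:\|X^*(E+i0-T)^{-1}X'\|_{\rm HS}>s\}\big|\le C\|X\|_{\rm HS}\|X'\|_{\rm HS}/s.\tag{13}$$

For functions of $E$ that depend on $M$, we write $f=\mathcal O(f')$ if the following holds. For each $\delta>0$ there is a constant $C_\delta$, independent of $M$, such that $|f|\le C_\delta|f'|$ on $[-W,W]$ outside a set of measure $\delta$. The exceptional set may depend on $M$. Such bounds can be added and multiplied.

Fix a real vector $v$ of definite parity with finitely many components $v_m$, and take $M=2^n$ large enough to contain them. Put $\Pi=\Pi_M$ and $G_M=(z-H_M)^{-1}$, and define

$$u=G_Mv,\qquad w=(1-\Pi)Hu,\qquad \alpha=\eta^Tu,\qquad\beta=g^Tu.$$

Here $\eta_m=1$ for all $m$. Since $(z-H)u=v-w$, we have $Gv=u+Gw$. Using $G^T=G$ and $u^Tw=0$, we get

$$v^TGv=v^TG_Mv+w^TGw.$$

The first term on the right is real on the real axis. The absolutely continuous density $\rho_v$ of the spectral measure of $v$ therefore satisfies, almost everywhere,

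$$\pi\rho_v(E)\le|w^TG(E+i0)w|.\tag{14}$$

We next estimate $w$. Applying (4) inside and outside the truncation gives

$$Qu=G_M\,\Pi\,(Qv+\alpha g-\beta\eta),\tag{15}$$

$$w=Q^{-1}(1-\Pi)(\alpha g-\beta\eta)+BQu,\qquad B=Q^{-1}(1-\Pi)H\Pi.\tag{16}$$

The trace norm of $B$ is at most $C\log M/M$. To see this, write, for $m>M\ge|m'|$,

$$\frac1{m-m'}=\int_0^\infty e^{-s(m-M-1/2)}\,e^{-s(M+1/2-m')}\,ds.$$

As vectors in $m$ and $m'$, the two factors have squared norms at most $1/(2\sinh s)$ and $\min\{1/(2\sinh s),\,2M+1\}$. The integral of the product of their norms is $O(\log M)$. The range $m<-M$ is treated in the same way. Finally, $g$ is bounded and $\|Q^{-1}(1-\Pi)\|\le1/M$, which gives the bound on $B$.

Factor $B=X_1X_2^T$ with $\|X_1\|_{\rm HS}^2=\|X_2\|_{\rm HS}^2\le C\log M/M$, and put $\lambda=1+|\alpha|+|\beta|$. The vectors $\Pi g$ and $\Pi\eta$ have norms $O(\sqrt M)$. By (13) and (15),

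$$\|X_2^TQu\|=\mathcal O\big(\lambda\sqrt{\log M}\big).$$

The vectors $Q^{-1}(1-\Pi)g$ and $Q^{-1}(1-\Pi)\eta$ have norms $O(M^{-1/2})$. Joining them to $X_1$ as two extra columns, we can write (16) as $w=Xy$. Here $X$ is independent of energy, $\|X\|_{\rm HS}^2\le C\log M/M$, and $\|y\|=\mathcal O(\lambda\sqrt{\log M})$. Applying (13) to $X^TGX$ in (14) gives

$$\rho_v=\mathcal O\big(\lambda^2\log^2M/M\big).\tag{17}$$

It remains to express $\lambda$ through $R_M$.

*Odd $v$.* Here $\alpha=0$. Equation (15) with $e_0$ in place of $v$, together with (10), reads $QG_Me_0=R_M\,G_M\Pi g$. Hence

$$\beta=\frac{(Qv)^TG_Me_0}{R_M}=\mathcal O(1/R_M).$$

*Even $v$.* Here $\beta=0$. Introduce the odd vector $h$ with $h_m=1/m$ for $0<|m|\le M$ and all other components zero. It satisfies $\|h\|\le2$ and $Qh=\Pi\eta-e_0$. Equation (15) with $h$ in place of $v$ reads

$$QG_Mh=(1-g^TG_Mh)\,G_M\Pi\eta-G_Me_0.$$

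Its component along $e_0$ gives $1-g^TG_Mh=(G_M)_{00}/R_M$. Consequently

$$\alpha=\frac{R_M}{(G_M)_{00}}\left[(Qv)^TG_Mh+v^TG_Me_0\right].$$

The bracket is $\mathcal O(1)$ by (13). By the Schur complement formula, $1/(G_M)_{00}=E-H_{00}-c^T(E-H')^{-1}c$, where $H'$ is $H_M$ with row and column $0$ deleted and $\|c\|\le W$. This is also $\mathcal O(1)$, so $\alpha=\mathcal O(R_M)$.

With $\sigma=\pm1$ the parity of $v$, we have obtained

$$\rho_v=\mathcal O\big((1+|R_M|^{2\sigma})\log^2M/M\big).$$

Suppose that $\rho_v$ is bounded below by a positive constant on a set $S$ of positive measure. For any $\delta>0$ and all large $M$, we then have $\sigma\log|R_M|\ge\frac13\log M$ on $S$, apart from a set of measure at most $\delta$. By the first part of (11) and the Cauchy–Schwarz inequality, that set contributes at most $C\sqrt\delta\log M$ to the integral. So

$$\sigma\int_S\log|R_M|\,dE\ge\Big[\tfrac13(|S|-\delta)-C\sqrt\delta\Big]\log M.$$

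For small $\delta$ this contradicts the second part of (11). Hence $\rho_v=0$ almost everywhere. The vectors $v$ span a dense subspace, so $H_{\mathbf 0}$ has no absolutely continuous spectrum.

A Bragg vector is the projection onto $\theta^\perp$ of a point of $2\pi\mathbb Z^{d+1}$. It satisfies $\mathbf k\equiv s\theta$ modulo $2\pi\mathbb Z^{d+1}$ for some real $s$. Then $H_{\mathbf k}=e^{-isx}H_{\mathbf 0}e^{isx}$, so $A(\mathbf k,\cdot)$ is singular. These vectors are dense by Kronecker's theorem.

The last step is Simon's category argument [13]. A probability measure is singular exactly when, for each $j$, some open set of length less than $1/j$ carries weight greater than $1-1/j$. For fixed $j$ this is an open condition on $\mathbf k$, because $H_{\mathbf k}$ is continuous in norm. The wavevectors with singular spectral function therefore form a dense $G_\delta$ set. This proves III.

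## Discussion and Conclusions

The almost integrable character proposed for the GRT in [2] has an exact counterpart, valid for all slopes and dimensions. Its source is Eq. (4): with a one-dimensional perpendicular space, the commutator of $H$ with $Q$ has bounded rank at every system size. The same structure is known to give Fourier-transformed Toeplitz matrices off-diagonal blocks of logarithmic numerical rank [14]. Here it locks the parity sectors, and the locking in turn constrains the states.

By III, a plane wave with a Bragg wavevector never acquires the Lorentzian line expected in a disordered metal. Its return amplitude is not even square integrable in time, since that would give the spectral function a density. For the Fibonacci chain with unequal amplitudes, singularity follows from the vanishing measure of the spectrum [15]. Our proof needs no gaps, and so applies for $d\ge2$, where the computed spectra look like bands [2,4].

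Several questions remain open. We have not proved the semi-Poisson spacing law or the value $\kappa=1/2$. Result I is compatible with rigid Wigner–Dyson eigenvalues, and it is the eigenvectors of that class which II excludes. Result III does not decide between point and singular continuous spectrum, nor does it cover Lebesgue-typical wavevectors, where inversion symmetry is lost. Equations (7) and (8) can be compared directly with spectra of the kind computed in [2], by analysing the two sectors together.
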